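\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\EB}{\mathcal{E}^{\rm BHF}}
\newcommand{\EG}{\mathcal{E}^{\rm GP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{A short proof of the Gross--Pitaevskii limit of
Bogolubov--Hartree--Fock theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Br\"aunlich, Hainzl and Seiringer proved that the
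Bogolubov--Hartree--Fock theory of a dilute gas of bound fermion pairs
reduces to Gross--Pitaevskii theory. We give a short proof of their
theorem under the same hypotheses. All nonlinear terms, in both the
upper and the lower bound, are evaluated with one estimate on the
kernel of the one-particle density matrix, which follows from the
inequalities of H\"older and Sobolev. The argument also reduces the
error in the energy of $1/h$ particles from $O(h^{3/2})$ to $O(h^2)$.
\end{abstract}

\section{Introduction}

If the interaction between two fermions has a bound state, a cold and
dilute gas of them is expected to be a Bose--Einstein condensate of
molecules \cite{Leggett,NSR}. Within BCS theory this was confirmed by
Hainzl and Seiringer \cite{HS}, who derived the Gross--Pitaevskii (GP)
functional for the molecules with the semiclassical methods of
\cite{FHSS}. Hainzl and Schlein \cite{HSch} treated the dynamics.
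Br\"aunlich, Hainzl and Seiringer \cite{BHS} then passed to the
Bogolubov--Hartree--Fock (BHF) functional, which retains the direct and
exchange energies. For $1/h$ particles at a density of order $h^2$ they
proved
\[
  E^{\rm BHF}(h)=-\frac{E_b}{2h}+\frac h2E^{\rm GP}(g)+O(h^{3/2}),
\]
where $E_b$ is the binding energy of a molecule, and they determined the
pair wavefunction of approximate minimizers. The later papers
\cite{FLS}, on bounded domains, and \cite{CC}, on trapped gases,
concern the BCS functional. To our knowledge, the proof in \cite{BHS} is
the only one that covers the direct and exchange terms.

That proof is organized around the pair wavefunction $\alpha$. The
density matrix $\gamma$ is approximated by
$\alpha\overline\alpha+(\alpha\overline\alpha)^2$, the kinetic energy of
$(\alpha\overline\alpha)^2$ is expanded with the help of Schatten norm
bounds on $\alpha$ and its derivatives, and a general low energy state
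is compared term by term with a trial state.

The present proof works with $\gamma$ and needs none of these steps. It
rests on three observations.
\begin{itemize}
\item The square root of $\gamma-\alpha\overline\alpha$ obeys the same a
  priori bounds as the excited part of $\alpha$. A single product
  estimate therefore determines the kernel of $\gamma$, including its
  diagonal (Lemma~\ref{lem:main}).
\item For a lower bound, the kinetic energy of
  $\gamma-\alpha\overline\alpha$ can be replaced by that of $\gamma^2$.
  This is a convex function of $\gamma$, and its tangent involves no
  derivatives of $\gamma$.
\item For an upper bound, one can prescribe $\gamma$ and solve for
  $\alpha$. The particle number and the kinetic energy are then known
  exactly, and the correction to $\alpha$ meets only the bounded
  interaction potential.
\end{itemize}

Several ingredients are taken from earlier work. The stability argument
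of Section~\ref{sec:stability} is that of \cite{BHS}. The decomposition
of $\alpha$ and the derivation of a priori bounds from the spectral gap
and from $\gamma-\alpha\overline\alpha\ge\gamma^2$ go back to
\cite{FHSS,HS,HSch}. Our trial state is an operator version of the
parametrization $\gamma=v^2$, $\alpha=uv$ of \cite{BCS}. Bounding a
density through the square root of the density matrix is in the spirit
of \cite{HO}, and mixed norms of kernels in rotated coordinates are
familiar from the bosonic Hartree--Fock--Bogolubov equations, see
\cite{GM}. For the BCS functional, a comparison with the GP functional
up to $O(h^2)$ is contained in \cite{FLS}. No result of these papers is
assumed below.

\section{Main Results}

A \emph{state} is an operator
\[
  \Gamma=\begin{pmatrix}\gamma&\alpha\\
  \overline\alpha&1-\overline\gamma\end{pmatrix},
  \qquad 0\le\Gamma\le1,
\]
on $L^2(\R^3)\oplus L^2(\R^3)$ with $\tr(1-\Delta)\gamma<\infty$. The bar
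conjugates integral kernels, and $\alpha(x,y)=\alpha(y,x)$, so that
$\overline\alpha=\alpha^*$. The upper left entry of
$\Gamma-\Gamma^2\ge0$ gives
\begin{equation}\label{eq:pauli}
  \gamma-\alpha\alpha^*\ge\gamma^2 .
\end{equation}
Let $\rho(x)=\gamma(x,x)$ be the density of $\gamma$, and put
$V_h(x,y)=V((x-y)/h)$. In macroscopic units, the BHF functional with
interaction $V$ and external potential $W$ is
\begin{equation}
\begin{split}
  \EB(\Gamma)&=\tr(-h^2\Delta+h^2W)\gamma
   +\frac12\int_{\R^6}V_h\,|\alpha(x,y)|^2\dd x\dd y\\
  &\quad+\int_{\R^6}V_h\,
   \Big(\rho(x)\rho(y)-\frac12|\gamma(x,y)|^2\Big)\dd x\dd y,
\end{split}
\end{equation}
and $E^{\rm BHF}(h)$ is its infimum over states with $\tr\gamma=1/h$.
The GP functional is
\begin{equation}
  \EG(\psi)=\int_{\R^3}\Big(\frac12|\nabla\psi|^2+2W|\psi|^2
  +g|\psi|^4\Big),
\end{equation}
and $E^{\rm GP}(g)$ is its infimum over $\psi\in H^1(\R^3)$ with
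$\|\psi\|_2=1$. The hypotheses on $V$ are those of \cite{BHS}.

\begin{assumption}\label{as:1}
The function $V$ is real, even and bounded, and
$|\cdot|V\in L^1(\R^3)$. The bottom of the spectrum of $-2\Delta+V$ is
an eigenvalue $-E_b<0$, with normalized eigenfunction $\alpha_0$.
\end{assumption}

\begin{assumption}\label{as:2}
With $V_+=\max(V,0)$, one has $V-\frac12V_+\ge U$ for some
$U\in L^1(\R^3)\cap L^\infty(\R^3)$ with $\widehat U\ge0$.
\end{assumption}

Since $V\in L^1\cap L^\infty$, the following textbook facts apply
\cite[Sections XIII.4, XIII.11, XIII.12]{RS}. The eigenvalue $-E_b$ is
simple and has a distance $\kappa>0$ from the rest of the spectrum.
After a choice of phase, $\alpha_0$ is positive and even. Finally,
$e^{c|\cdot|}\alpha_0\in L^2$ for some $c>0$, so that
$(1+|\cdot|)\alpha_0\in L^1\cap L^2$.

\begin{theorem}\label{thm}
Suppose that Assumptions~\ref{as:1} and~\ref{as:2} hold and that $W$ is
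real and bounded. Put $\phi=\alpha_0*\alpha_0$ and
\[
  g=g_{\rm bcs}+\int_{\R^3}(2-\phi^2)V,\qquad
  g_{\rm bcs}=(2\pi)^3\int_{\R^3}|\widehat\alpha_0(p)|^4(2p^2+E_b)\dd p .
\]
Then $g>0$ and, as $h\to0$,
\begin{equation}\label{eq:energy}
  E^{\rm BHF}(h)=-\frac{E_b}{2h}+\frac h2E^{\rm GP}(g)+O(h^2).
\end{equation}
Furthermore, let $\epsilon>0$ and let $\Gamma$ be a state with
$\tr\gamma=1/h$ and
\begin{equation}\label{eq:approx}
  \EB(\Gamma)\le-\frac{E_b}{2h}+\frac h2\big(E^{\rm GP}(g)+\epsilon\big).
\end{equation}
Then there is $\psi\in H^1(\R^3)$ such that
\begin{gather}
  \alpha(x,y)=h^{-2}\psi\Big(\frac{x+y}2\Big)
   \alpha_0\Big(\frac{x-y}h\Big)+\xi(x,y),\label{eq:dec}\\
  \|\xi\|_2^2=O(h),\qquad\|\alpha\|_2^2=h^{-1}+O(h),\qquad
   \|\psi\|_2^2=1+O(h^2),\label{eq:norms}\\
  \EG(\psi)\le E^{\rm GP}(g)+\epsilon+O(h).\label{eq:gpapprox}
\end{gather}
The constants depend only on $V$, $W$ and an upper bound for $\epsilon$.
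\end{theorem}

\begin{remark}
Theorem~1 of \cite{BHS} has $O(h^{3/2})$ in \eqref{eq:energy} and
$O(h^{1/2})$ in \eqref{eq:gpapprox}.
\end{remark}

\begin{remark}
The Fourier transform is the unitary one, so
$\widehat\phi=(2\pi)^{3/2}\widehat\alpha_0^{\,2}$. With
$T=-2\Delta+E_b$ we have $T\alpha_0=-V\alpha_0$, and hence
\begin{equation}\label{eq:phi}
  g_{\rm bcs}=\langle\phi,T\phi\rangle,\qquad
  T\phi=-(V\alpha_0)*\alpha_0\in L^1\cap L^2 .
\end{equation}
Also $0\le\phi\le1$, by the Cauchy--Schwarz inequality.
\end{remark}

\emph{Notation}: The symbol $\lesssim$ hides a constant independent of
$h$, which is always small. Hilbert--Schmidt operators are identified
with their kernels in $L^2(\R^6)$, on which $V_h$ acts by
multiplication. The operator norm is $\|\cdot\|_{\rm op}$. Expressions
such as $\langle f,Tf\rangle$ are quadratic forms.

\section{Stability}\label{sec:stability}

Let $H=-2h^2\Delta+E_b$. For a state with $\tr\gamma=1/h$ we remove the
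binding energy and write
\begin{equation}\label{eq:F}
  \cF(\Gamma):=\frac2h\Big(\EB(\Gamma)+\frac{E_b}{2h}\Big)
  =\cK(\Gamma)+\cD(\gamma),
\end{equation}
where
\begin{align*}
  \cK(\Gamma)&=h^{-1}\tr H\gamma+h^{-1}\langle\alpha,V_h\alpha\rangle,\\
  \cD(\gamma)&=2h\int_{\R^3}W\rho+h^{-1}\int_{\R^6}V_h\,
   \big(2\rho(x)\rho(y)-|\gamma(x,y)|^2\big)\dd x\dd y .
\end{align*}
Thus \eqref{eq:energy} says that $\inf\cF=E^{\rm GP}(g)+O(h)$.

By Assumption~\ref{as:2},
\[
  (2-t)V\ge2V-V_+\ge2U\qquad\text{for }0\le t\le1 .
\]
Taking $t=\phi^2$ gives $g\ge g_{\rm bcs}+2\int U>0$. Since
$|\gamma(x,y)|^2\le\rho(x)\rho(y)$, the same inequality bounds the last
integral in $\cD$ from below by
$2\int U((x-y)/h)\rho(x)\rho(y)\dd x\dd y$, which is non-negative
because $\widehat U\ge0$. Therefore
\begin{equation}\label{eq:stab}
  \cD(\gamma)\ge-2\|W\|_\infty .
\end{equation}

\section{Sketch of the proof of Theorem~\ref{thm}}

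Both bounds use the approximation
\begin{equation}\label{eq:sketch}
  h\,\gamma(X+hr/2,X-hr/2)\approx|\psi(X)|^2\phi(r),
\end{equation}
made precise in Section~\ref{sec:kernels}. Inserted into $\cD$, it
produces the external potential term of $\EG$ and the part
$g-g_{\rm bcs}$ of the coupling constant. What remains is to extract
$\frac12\|\nabla\psi\|_2^2+g_{\rm bcs}\|\psi\|_4^4$ from $\cK$. The
gradient term is the center of mass energy of the pairs. The quartic
term arises differently in the two bounds.

\subsection{Upper bound}
Let $\beta$ be the first term on the right of \eqref{eq:dec}, with
$\psi\ge0$. We take $\gamma=\beta^2$ and
$\alpha=\beta\sqrt{1-\beta^2}\approx\beta-\frac12\beta\gamma$. The
quartic term is $-h^{-1}\langle\beta,V_h(\beta\gamma)\rangle$, and it is
evaluated with \eqref{eq:sketch} in Section~\ref{sec:upper}.

\subsection{Lower bound}
By \eqref{eq:pauli}, $\tr H\gamma\ge\tr H\alpha\alpha^*+\tr H\gamma^2$.
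The quartic term is $h^{-1}\tr H\gamma^2$. In Section~\ref{sec:lower} we
bound it from below by linearizing at the right side of
\eqref{eq:sketch}.

\section{Useful properties of the kernels}\label{sec:kernels}

For $f=f(X,r)\in L^2(\R^6)$ write $f_r=f(\cdot,r)$, and let $\Op(f)$ be
the operator with kernel
\[
  \Op(f)(x,y)=h^{-2}f\Big(\frac{x+y}2,\frac{x-y}h\Big).
\]
Every Hilbert--Schmidt operator has this form. We have
$\|\Op(f)\|_2^2=h^{-1}\|f\|_2^2$ and $\Op(f)^*=\Op(f^*)$, where
$f^*_r=\overline{f_{-r}}$. On such functions $T$ and $V$ act in the
variable $r$, and $\psi\otimes\alpha_0$ stands for $\psi(X)\alpha_0(r)$.

If the kernel of $A=\Op(f)$ is symmetric or Hermitian, then
\begin{equation}\label{eq:kin}
  h^{-1}\tr HAA^*=\frac12\|\nabla_Xf\|_2^2+h^{-2}\langle f,Tf\rangle .
\end{equation}
Indeed, $\|\nabla_xA\|_2=\|\nabla_yA\|_2$ in either case, so
$\tr HAA^*=\|h\nabla_xA\|_2^2+\|h\nabla_yA\|_2^2+E_b\|A\|_2^2$. The
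derivatives $h\nabla_x$ and $h\nabla_y$ act on $f$ as
$\frac h2\nabla_X\pm\nabla_r$, and the parallelogram law gives
\eqref{eq:kin}.

Substituting $z=x-hs$ in $\int\Op(f)(x,z)\Op(k)(z,y)\dd z$, we find
$\Op(f)\Op(k)=h\Op(f\#k)$, where
\begin{equation}\label{eq:product}
  (f\#k)_r(X)=\int_{\R^3}f_s\big(X+h(r-s)/2\big)\,
  k_{r-s}\big(X-hs/2\big)\dd s .
\end{equation}
This is the Weyl product, written for kernels. Put
$\|f\|_{(q)}=(\int\|f_s\|_q^2\dd s)^{1/2}$. The inequalities of
Minkowski, H\"older and Cauchy--Schwarz give, for \emph{every}
$r\in\R^3$,
\begin{equation}\label{eq:holder}
  \|(f\#k)_r\|_p\le\int_{\R^3}\|f_s\|_{q_1}\|k_{r-s}\|_{q_2}\dd s
  \le\|f\|_{(q_1)}\|k\|_{(q_2)},\qquad\frac1p=\frac1{q_1}+\frac1{q_2}.
\end{equation}
We need only two of these norms. Both are invariant under
$f\mapsto f^*$, and
\begin{equation}\label{eq:sobolev}
  \|f\|_{(2)}=\|f\|_2,\qquad\|f\|_{(6)}\lesssim\|\nabla_Xf\|_2,
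\end{equation}
the latter by Sobolev's inequality for each $f_s$. Finally, the bound
$\|\psi(\cdot+y)-\psi\|_2\le|y|\,\|\nabla\psi\|_2$, H\"older's
inequality and $H^1\subset L^2\cap L^6$ imply
\begin{equation}\label{eq:shift}
  \big\|\psi(\cdot+y)\overline{\psi(\cdot+z)}-|\psi|^2\big\|_p
  \lesssim(|y|+|z|)\|\psi\|_{H^1}^2,\qquad p\in\{1,3/2\}.
\end{equation}

\begin{lemma}\label{lem:main}
Let $a=\psi\otimes\alpha_0+\eta$ and $G=a\#a^*+b\#b^*$, where
\begin{equation}\label{eq:hyp}
  \|\psi\|_{H^1}+\|\nabla_X\eta\|_2+\|\nabla_Xb\|_2\lesssim1,\qquad
  \|\eta\|_2+\|b\|_2\lesssim h .
\end{equation}
Put $n=|\psi|^2$. Then, uniformly in $r\in\R^3$,
\begin{equation}\label{eq:main}
  \|G_r\|_3+\|n\|_3\lesssim1,\qquad
  \|G_r-\phi(r)n\|_p\lesssim h\quad\text{for }p\in\{1,3/2\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u=\psi\otimes\alpha_0$. By \eqref{eq:sobolev}, the functions
$u,\eta,a,b$ are bounded in both $\|\cdot\|_{(2)}$ and
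$\|\cdot\|_{(6)}$. The first claim follows from \eqref{eq:holder} with
$q_1=q_2=6$ and from $\|n\|_3=\|\psi\|_6^2$. For the second, write
\[
  G-u\#u^*=\eta\#a^*+u\#\eta^*+b\#b^* .
\]
Each product on the right has a factor that is $O(h)$ in
$\|\cdot\|_{(2)}$. We measure the other factor in $\|\cdot\|_{(2)}$ if
$p=1$ and in $\|\cdot\|_{(6)}$ if $p=3/2$. Then \eqref{eq:holder} gives
$\|G_r-(u\#u^*)_r\|_p\lesssim h$. By \eqref{eq:product} and
\eqref{eq:shift},
\[
  \|(u\#u^*)_r-\phi(r)n\|_p
  \lesssim h\int_{\R^3}(|r-s|+|s|)\,\alpha_0(s)\alpha_0(r-s)\dd s
  \le2h\,\big\||\cdot|\alpha_0\big\|_2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor}
In the setting of Lemma~\ref{lem:main}, the operator
\[
  \gamma=\Op(a)\Op(a)^*+\Op(b)\Op(b)^*=h\Op(G)
\]
satisfies
\begin{equation}\label{eq:D}
  \cD(\gamma)=2\int_{\R^3}W|\psi|^2+(g-g_{\rm bcs})\|\psi\|_4^4+O(h).
\end{equation}
\end{corollary}

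\begin{proof}
The density of an operator $AA^*$ is $\int|A(x,z)|^2\dd z$, so
\eqref{eq:product} at $r=0$ shows that $h\rho=G_0$. Hence
\[
  \cD(\gamma)=2\int_{\R^3}WG_0+\int_{\R^3}V(r)
  \Big(2\langle G_0,G_0(\cdot+hr)\rangle-\|G_r\|_2^2\Big)\dd r .
\]
The first term is $2\int Wn+O(h)$, by \eqref{eq:main} with $p=1$. In the
second we replace one factor at a time, estimating the difference in
$L^{3/2}$ and the other factor in $L^3$. This gives
\begin{align*}
  \|G_r\|_2^2&=\phi(r)^2\|n\|_2^2+O(h),\\
  \langle G_0,G_0(\cdot+hr)\rangle&=\langle n,n(\cdot+hr)\rangle+O(h)
   =\|n\|_2^2+O\big(h(1+|r|)\big),
\end{align*}
where the last step uses \eqref{eq:shift} with $y=z=hr$. Since
$(1+|\cdot|)V\in L^1$, we may integrate over $r$.
\end{proof}

\section{Upper bound}\label{sec:upper}

We first choose $\psi$ with
\begin{equation}\label{eq:choice}
  \|\psi\|_2=1,\quad\|\psi\|_{H^1}\lesssim1,\quad
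  0\le\psi\lesssim h^{-1/4},\quad\EG(\psi)\le E^{\rm GP}(g)+O(h).
\end{equation}
To do so, take a normalized $\psi_1$ with
$\EG(\psi_1)\le E^{\rm GP}(g)+h$. As $g>0$ and $W$ is bounded,
$\|\psi_1\|_{H^1}\lesssim1$. Replacing $\psi_1$ by
$\min(|\psi_1|,h^{-1/4})$ increases neither the gradient term nor the
quartic term, and changes $|\psi_1|^2$ by at most
$h\|\psi_1\|_6^6\lesssim h$ in $L^1$. Normalizing the result gives
\eqref{eq:choice}.

Let $u=\psi\otimes\alpha_0$ and $\beta=\Op(u)$. The kernel of $\beta$ is
real and symmetric, and it is dominated by the convolution kernel
$h^{-2}\|\psi\|_\infty\alpha_0((x-y)/h)$. Thus
\begin{equation}\label{eq:beta}
  \|\beta\|_2^2=h^{-1},\qquad
  \|\beta\|_{\rm op}\le h\|\psi\|_\infty\|\alpha_0\|_1\lesssim h^{3/4}.
\end{equation}
For small $h$ we can therefore set
\[
  \gamma=\beta^2,\qquad\alpha=\beta\sqrt{1-\beta^2}.
\]
These are commuting real symmetric operators with
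$\alpha^2=\gamma-\gamma^2$, so the corresponding $\Gamma$ is an
orthogonal projection. It has $\tr\gamma=1/h$, and finite kinetic energy
by \eqref{eq:kin}. Lemma~\ref{lem:main} and Corollary~\ref{cor} apply
with $\eta=b=0$. We show below that
\begin{equation}\label{eq:Kup}
  \cK(\Gamma)=\frac12\|\nabla\psi\|_2^2+g_{\rm bcs}\|\psi\|_4^4+O(h).
\end{equation}
Adding \eqref{eq:D}, we obtain
$\cF(\Gamma)=\EG(\psi)+O(h)\le E^{\rm GP}(g)+O(h)$, which is the upper
bound in \eqref{eq:energy}.

\subsection{Kinetic and pairing energy (Proof of \eqref{eq:Kup})}

The operator $w=1-\sqrt{1-\gamma}$ satisfies $0\le w\le\gamma$ and
$2w=\gamma+w^2$. Since $\alpha=\beta-\beta w$,
\[
  \langle\alpha,V_h\alpha\rangle
  =\langle\beta,V_h\beta\rangle-\langle\beta,V_h(\beta\gamma)\rangle
   -\langle\beta,V_h(\beta w^2)\rangle+\langle\beta w,V_h(\beta w)\rangle .
\]
By \eqref{eq:beta}, each of the last two terms has modulus at most
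$\|V\|_\infty\|\beta\|_2^2\|\beta\|_{\rm op}^4\lesssim h^2$. Now use
\eqref{eq:kin} with $A=\beta$, the equation $(T+V)u=0$, and
$\beta\gamma=h^2\Op(u\#G)$. The result is
\[
  \cK(\Gamma)=\frac12\|\nabla\psi\|_2^2-\langle Vu,u\#G\rangle+O(h).
\]
By \eqref{eq:product} and the shift $X\to X+hs/2$, the inner product
equals
\[
  \int_{\R^6}(V\alpha_0)(r)\,\alpha_0(s)
  \bigg[\int_{\R^3}\psi(X+hs/2)\,\psi(X+hr/2)\,G_{r-s}(X)\dd X\bigg]
  \dd r\dd s .
\]
By \eqref{eq:shift} and \eqref{eq:main} with $p=3/2$, the bracket is
$\phi(r-s)\|n\|_2^2+O(h(1+|r|+|s|))$. Since $\alpha_0$ is even and
$(1+|\cdot|)\alpha_0\in L^1$, it follows from \eqref{eq:phi} that
\[
  \langle Vu,u\#G\rangle
  =\langle(V\alpha_0)*\alpha_0,\phi\rangle\,\|n\|_2^2+O(h)
  =-g_{\rm bcs}\|\psi\|_4^4+O(h).
\]
This proves \eqref{eq:Kup}.

\section{Lower bound}\label{sec:lower}

Let $\Gamma$ be a state with $\tr\gamma=1/h$ that satisfies
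\eqref{eq:approx}, that is, $\cF(\Gamma)\le E^{\rm GP}(g)+\epsilon$. The
operator $\delta=\gamma-\alpha\alpha^*$ is non-negative by
\eqref{eq:pauli}. Define $a$, $b$, $\psi$ and $\eta$ by
\[
  \alpha=\Op(a),\qquad\delta^{1/2}=\Op(b),\qquad
  \psi=\int_{\R^3}\alpha_0(r)\,a_r\dd r,\qquad
  \eta=a-\psi\otimes\alpha_0 .
\]
Then $\gamma$ has the form required in Corollary~\ref{cor}. For almost
every $X$ the function $\eta(X,\cdot)$ is orthogonal to $\alpha_0$, so
\begin{equation}\label{eq:mass}
  1=h\tr\gamma=\|\psi\|_2^2+\|\eta\|_2^2+\|b\|_2^2 .
\end{equation}
The operators $\alpha\alpha^*$, $\delta$ and $\gamma^2$ are bounded above
by $\gamma$, so all kinetic energies below are finite.

\begin{lemma}[A priori bounds]\label{lem:apriori}
The functions $\psi$, $\eta$ and $b$ satisfy \eqref{eq:hyp}.
\end{lemma}

\begin{proof}
By \eqref{eq:kin} with $A=\alpha$, orthogonality and the spectral gap,
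\begin{equation}\label{eq:gap}
\begin{split}
  \cK(\Gamma)&=\frac12\|\nabla_Xa\|_2^2+h^{-2}\langle a,(T+V)a\rangle
   +h^{-1}\tr H\delta\\
  &\ge\frac12\|\nabla\psi\|_2^2+\frac12\|\nabla_X\eta\|_2^2
   +\kappa h^{-2}\|\eta\|_2^2+h^{-1}\tr H\delta .
\end{split}
\end{equation}
By \eqref{eq:kin} with $A=\delta^{1/2}$,
\[
  h^{-1}\tr H\delta\ge\frac12\|\nabla_Xb\|_2^2+E_bh^{-2}\|b\|_2^2 .
\]
On the other hand, $\cK(\Gamma)\le E^{\rm GP}(g)+\epsilon+2\|W\|_\infty$
by \eqref{eq:stab}, and $\|\psi\|_2\le1$ by \eqref{eq:mass}.
\end{proof}

Hence Lemma~\ref{lem:main} and Corollary~\ref{cor} apply. We show below
that
\begin{equation}\label{eq:Klow}
  \cK(\Gamma)\ge\frac12\|\nabla\psi\|_2^2+g_{\rm bcs}\|\psi\|_4^4-O(h).
\end{equation}
Adding \eqref{eq:D} gives $\cF(\Gamma)\ge\EG(\psi)-O(h)$, and hence
\eqref{eq:gpapprox}. The decomposition \eqref{eq:dec} holds with
$\xi=\Op(\eta)$. Since $\|\xi\|_2^2=h^{-1}\|\eta\|_2^2$ and
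$\|\alpha\|_2^2=h^{-1}(1-\|b\|_2^2)$, the bounds \eqref{eq:norms} follow
from \eqref{eq:hyp} and \eqref{eq:mass}. In particular, normalizing
$\psi$ changes $\EG(\psi)$ by $O(h^2)$, and therefore
\[
  \cF(\Gamma)\ge E^{\rm GP}(g)-O(h).
\]
Take $\epsilon=1$. States that violate \eqref{eq:approx} satisfy the last
inequality trivially, so the lower bound in \eqref{eq:energy} follows.

\subsection{Kinetic and pairing energy (Proof of \eqref{eq:Klow})}

We use $\delta\ge\gamma^2$, then \eqref{eq:kin} with $A=\gamma=\Op(hG)$,
and then $\langle R,TR\rangle\ge0$ for $R=G-n\otimes\phi$:
\[
  h^{-1}\tr H\delta\ge h^{-1}\tr H\gamma^2\ge\langle G,TG\rangle
  \ge\|n\|_2^2\,\langle\phi,T\phi\rangle
   +2\re\langle n\otimes T\phi,R\rangle .
\]
By \eqref{eq:phi}, the first term on the right is
$g_{\rm bcs}\|\psi\|_4^4$. By \eqref{eq:phi} and \eqref{eq:main},
\[
  |\langle n\otimes T\phi,R\rangle|
  \le\|T\phi\|_1\,\|n\|_3\,\sup_r\|R_r\|_{3/2}\lesssim h .
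\]
Inserting this into \eqref{eq:gap} yields \eqref{eq:Klow} and completes
the proof of Theorem~\ref{thm}.\qed

\end{document}
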